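# A short proof of the Bayart–Kouroupis Schatten class criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayart and Kouroupis characterized the Schatten class composition operators on the Hardy space of Dirichlet series whose symbols have bounded imaginary part. We give a short proof of their theorem, in which all the necessity statements follow from one pointwise inequality that does not involve the Schatten exponent. A small addition shows that the characterization holds without the hypothesis on the imaginary part.

## 1. Introduction

Let $\mathbb C_\theta=\{s:\operatorname{Re}s>\theta\}$. Let $\mathcal H^2$ be the space of Dirichlet series $f(s)=\sum b_nn^{-s}$ with $\|f\|^2=\sum|b_n|^2<\infty$. Let $\mathfrak G_0$ be the class of analytic maps $\varphi:\mathbb C_0\to\mathbb C_{1/2}$ given by a Dirichlet series. For $\varphi\in\mathfrak G_0$, the operator $C_\varphi f=f\circ\varphi$ is bounded on $\mathcal H^2$, and $\varphi(+\infty)\in\mathbb C_{1/2}$ [GH].

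The mean counting function of Brevig and Perfekt [BP] is
$$
M_\varphi(w)=\lim_{\sigma\to0^+}\lim_{T\to\infty}\frac{\pi}{T}\sum_{\substack{\varphi(s)=w\\ |\operatorname{Im}s|<T,\ \operatorname{Re}s>\sigma}}\operatorname{Re}s,\qquad w\ne\varphi(+\infty),
$$
where solutions are counted with multiplicity. With $dA$ denoting area measure, put
$$
I_p(\varphi)=\int_{\mathbb C_{1/2}}\frac{M_\varphi(w)^p}{(\operatorname{Re}w-\frac12)^{p+2}}\,dA(w).
$$
As usual, $S_r$ is the class of compact operators whose singular values lie in $\ell^r$.

**Theorem A** (Bayart–Kouroupis [BK, Theorem 1.1]). *Let $\varphi\in\mathfrak G_0$.*

1. *If $\operatorname{Im}\varphi$ is bounded and $p\ge1$, then $C_\varphi\in S_{2p}$ if and only if $I_p(\varphi)<\infty$.*
2. *If $\operatorname{Im}\varphi$ is bounded and $p>0$, then $C_\varphi\in S_{2p}$ implies $I_p(\varphi)<\infty$.*
3. *If $p\ge2$, then $C_\varphi\in S_{2p}$ implies $I_p(\varphi)<\infty$.*

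### Previous work

Theorem A is an analogue of a theorem of Luecking and Zhu for the disc [LZ]. The only proof of it that I know is the original one. That proof passes to a Toeplitz operator on a weighted space of Dirichlet series. It takes the case $p=1$ from [BP], and proves necessity by three separate arguments:

- For $p>1$, it composes a fractional power of the Toeplitz operator with a Carleson embedding.
- For $p\ge2$ and general symbols, it expands a trace.
- For $p<1$, it uses a reverse Hölder inequality.

These are Theorems 3.1(a), 3.4 and 3.5 of [BK]. The first two also bound a Berezin transform from below, using off-diagonal kernel estimates and the submean value property of $M_\varphi$. The short proof of Luecking's Toeplitz criterion for the disc in [BEKM] likewise uses the Berezin transform, and requires $p\ge1$.

For general symbols and $p>1$, [BK, Corollary 3.3] gives a necessary condition and a sufficient condition. They differ by a power of $1+|\operatorname{Im}w|$ in the integrand. For integer $p$, [BK, Theorem 1.2] gives a criterion in terms of a $p$-fold integral.

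### What is new

We replace the necessity arguments by a single one. Jensen's formula gives
$$
2M_\varphi(w)\,|f(w)-f(a)|^2\le\|C_\varphi f-f(a)\|^2,\qquad a=\varphi(+\infty).
$$
We apply this on the span of the singular vectors with small singular values, and integrate once. The proof needs no auxiliary Hilbert space, operator powers, Berezin transform, off-diagonal kernel estimates or submean value property. The case $p=1$ is not special. For sufficiency we keep the short Hölder argument of [BK], carried out directly in $\mathcal H^2$.

Theorem A is proved in Section 3, with $p\ge1$ in place of $p\ge2$ in part 3. Section 4, which is not needed for Theorem A, gives the following strengthening. To my knowledge it is new for $p\neq1$.

**Theorem B.** *Let $\varphi\in\mathfrak G_0$ be arbitrary. If $p\ge1$, then $C_\varphi\in S_{2p}$ if and only if $I_p(\varphi)<\infty$. The condition $I_p(\varphi)<\infty$ is necessary for every $p>1/2$. For each $0<p\le1/2$, there is a symbol for which necessity fails.*

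## 2. Notation and standard facts

Fix $\varphi\in\mathfrak G_0$. Write points of $\mathbb C_{1/2}$ as $w=\frac12+x+it$, and put
$$
a=\varphi(+\infty),\qquad \alpha=\operatorname{Re}a-\tfrac12,\qquad m(w)=\frac{M_\varphi(w)}{x},\qquad d\nu_f=\frac2\pi|f'(w)|^2\,x\,dA(w).
$$
Thus $I_p(\varphi)=\int m^px^{-2}\,dA$. Constants $C$ may depend on $\varphi$ and on the exponents.

Define
$$Bf=C_\varphi f-f(a).$$
This is $C_\varphi f$ with its constant term removed. Since $C_\varphi-B$ has rank one, $B$ and $C_\varphi$ belong to the same Schatten classes.

We use three basic properties of the counting function, all from [BP]. The first two are also used in [BK]. The third takes the place of the submean value property.

*Stanton's formula* [BP, Theorem 1.3]. For $f\in\mathcal H^2$,
$$
\|Bf\|^2=\int m\,d\nu_f. \tag{1}
$$

*Littlewood's inequality* [BP, Theorem 1.1]. For $w\neq a$,
$$
M_\varphi(w)\le\log\left|\frac{\bar w+a-1}{w-a}\right|=\frac12\log\left(1+\frac{4\alpha x}{|w-a|^2}\right). \tag{2}
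$$
Hence $m$ has at most a logarithmic singularity at $a$, and $m\le C/(1+t^2)$ outside the disc $|w-a|<\alpha/2$.

*Jensen's formula* [BP, Section 6]. If $g$ is a Dirichlet series bounded on $\mathbb C_0$ and $g(+\infty)\ne0$, then
$$
M_g(0)+\log|g(+\infty)|=\lim_{\sigma\to0^+}\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\log|g(\sigma+it)|\,dt\le\log\|g\|. \tag{3}
$$
The last inequality holds because the logarithm is concave and the mean of $|g|^2$ on each vertical line in $\mathbb C_0$ is at most $\|g\|^2$.

Next, let $(f_k)$ be an orthonormal family with closed span $V\subset\mathcal H^2$. Parseval's identity for the functional $f\mapsto f'(w)$ gives
$$
\sum_k|f_k'(w)|^2=\sup_{f\in V,\ \|f\|\le1}|f'(w)|^2. \tag{4}
$$
For $V=\mathcal H^2$, this equals $\sum_n(\log n)^2n^{-1-2x}=\zeta''(1+2x)$, which is at most $Cx^{-3}$ for all $x>0$.

Like [BK], we also use the local embedding theorem of [HLS] in integrated form. We include a proof, through a weak form of the Montgomery–Vaughan inequality [MV], because the explicit bound is useful in Section 4.

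**Lemma 1.** *If $f=\sum b_nn^{-s}\in\mathcal H^2$ and $R\ge2$, then*
$$
\nu_f(\{|t|\le R\})\le\sum_n|b_n|^2\left(3+\frac Rn\right)\le(3+R)\|f\|^2.
$$

*Proof.* The function $2R^2/(R^2+t^2)$ majorizes the indicator of $[-R,R]$. Its integral against $(j/n)^{it}$ is $2\pi RK_{jn}$, where $K_{jn}=\min(j/n,n/j)^R$. Comparison with an integral gives
$$\sum_jK_{jn}\le1+\frac n{R+1}+\frac n{R-1}\le1+\frac{3n}R.$$
Using $2|c_jc_n|\le|c_j|^2+|c_n|^2$, we obtain for $(c_n)\in\ell^1$
$$
\int_{-R}^R\Big|\sum_nc_nn^{-it}\Big|^2dt\le2\pi\sum_n|c_n|^2(R+3n).
$$
Take $c_n=b_nn^{-1/2-x}\log n$ and integrate against $\frac2\pi x\,dx$. The claim follows because $\int_0^\infty x\,n^{-2x}(\log n)^2\,dx=\frac14$ for $n\ge2$. ∎

## 3. Proof of Theorem A

### Necessity

**Lemma 2.** *For $f\in\mathcal H^2$ and $w\in\mathbb C_{1/2}\setminus\{a\}$,*
$$2M_\varphi(w)\,|f(w)-f(a)|^2\le\|Bf\|^2.$$

*Proof.* By density, we may assume that $f$ is a Dirichlet polynomial. We may also assume that $c=f(w)-f(a)\ne0$. The Dirichlet series $g=f\circ\varphi-f(w)=Bf-c$ is bounded on $\mathbb C_0$ and has constant term $-c$. It vanishes wherever $\varphi-w$ does, to at least the same order. By (3),
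$$
2M_\varphi(w)\le2M_g(0)\le\log\left(1+\frac{\|Bf\|^2}{|c|^2}\right)\le\frac{\|Bf\|^2}{|c|^2}.\qquad∎
$$

Bounds of this type for the Nevanlinna counting function of the disc appear in work on composition operators on BMOA; see for example [La].

Now suppose that $B\in S_{2p}$. Let $(f_k)$ be an orthonormal basis of $\mathcal H^2$ with $B^*Bf_k=\lambda_kf_k$, so that $\sum\lambda_k^p<\infty$. The next lemma says that a fixed proportion of $\sum_k|f_k'(w)|^2$ comes from eigenvalues larger than $m(w)/9$.

**Lemma 3.** *There is $\delta\in(0,\alpha)$, depending only on $a$, such that*
$$
\sum_{k:\ 9\lambda_k>m(w)}|f_k'(w)|^2\ge\frac1{40x^3}\qquad\text{whenever }0<x<\delta\text{ and }m(w)>0.
$$

*Proof.* Put $h=2x$. Below, $o(1)$ denotes quantities that depend only on $h$ and $a$ and tend to $0$ with $h$.

Let $V$ be the closed span of the $f_k$ with $9\lambda_k\le m(w)$, and let $f=\sum b_nn^{-s}\in V$ with $\|f\|\le1$. Then $\|Bf\|^2\le m(w)/9$, so Lemma 2 gives $h|f(w)-f(a)|^2\le1/9$. Since $|f(a)|^2\le\zeta(2\operatorname{Re}a)$, we have
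$$
h^{1/2}|f(w)|\le\tfrac13+o(1).
$$
Also $f(w)+hf'(w)=\sum b_n(1-h\log n)n^{-w}$. The Cauchy–Schwarz inequality and the Laurent expansion of $\zeta$ at $1$ give
$$
h\,|f(w)+hf'(w)|^2\le h\zeta(1+h)+2h^2\zeta'(1+h)+h^3\zeta''(1+h)=1-2+2+o(1).
$$
By the triangle inequality, $h^{3/2}|f'(w)|\le\frac43+o(1)$. Applying (4) to $\mathcal H^2$ and to $V$, and subtracting, we get
$$
h^3\sum_{k:\ 9\lambda_k>m(w)}|f_k'(w)|^2\ge2-\frac{16}9+o(1).
$$
The right side exceeds $1/5$ for small $h$, and $5h^3=40x^3$. ∎

Multiply the inequality of Lemma 3 by $m^px$ and integrate. By Tonelli's theorem,
$$
\int_{\{x<\delta\}}m^p\,\frac{dA}{x^2}\le20\pi\sum_k\int_{\{0<m<9\lambda_k\}}m^p\,d\nu_{f_k}. \tag{5}
$$
Terms with $\lambda_k=0$ vanish. For the others we have the following bounds.

- If $p\ge1$, the $k$th integral is at most $(9\lambda_k)^{p-1}\int m\,d\nu_{f_k}=9^{p-1}\lambda_k^p$, by (1).
- If $|\operatorname{Im}\varphi|\le R$, where $R\ge2$, then $m=0$ for $|t|>R$. So for any $p>0$, the $k$th integral is at most $(3+R)(9\lambda_k)^p$, by Lemma 1.

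In both cases the sum in (5) converges. For the rest of the half-plane, the consequences of (2) noted above give
$$
\int_{\{x\ge\delta\}}m^p\,\frac{dA}{x^2}\le C+\frac C\delta\int_{|t|\le\sup|\operatorname{Im}\varphi|}\frac{dt}{(1+t^2)^p}. \tag{6}
$$
This is finite if $p>1/2$ or if $\operatorname{Im}\varphi$ is bounded. Hence $I_p(\varphi)<\infty$ in both cases. This proves every necessity statement in Theorem A.

### Sufficiency

Let $p\ge1$ and $I_p(\varphi)<\infty$. For any orthonormal sequence $(f_k)$, (4) gives
$$
\sum_k\int m^p\,d\nu_{f_k}\le C\,I_p(\varphi). \tag{7}
$$
If $|\operatorname{Im}\varphi|\le R$, where $R\ge2$, then (1), Hölder's inequality and Lemma 1 yield
$$
\sum_k\|Bf_k\|^{2p}=\sum_k\left(\int m\,d\nu_{f_k}\right)^p\le(3+R)^{p-1}\sum_k\int m^p\,d\nu_{f_k}<\infty.
$$
In particular, $B$ maps every orthonormal sequence to a null sequence, so $B$ is compact. Taking $(f_k)$ to be an eigenbasis of $B^*B$ shows that $B\in S_{2p}$. This completes the proof of Theorem A. ∎

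## 4. Proof of Theorem B

We replace the fixed strip $\{|t|\le R\}$ by a strip adapted to each function. For a unit vector $f=\sum b_nn^{-s}$, put
$$
d(f)=\sum_n\frac{|b_n|^2}{n}\in(0,1],\qquad R_0=2+2|\operatorname{Im}a|,\qquad E_f=\left\{|t|\le\frac{R_0}{d(f)}\right\}.
$$
By Lemma 1, $\nu_f(\{|t|\le2^jR_0/d(f)\})\le3+2^jR_0$ for every $j\ge0$. By (2), $m\le8\alpha/t^2$ for $|t|\ge R_0$. Split the complement of $E_f$ into dyadic ranges of $|t|$. For $q>1/2$ we obtain
$$
\nu_f(E_f)\le3+R_0,\qquad \int_{E_f^c}m^q\,d\nu_f\le C\,d(f)^{2q}\sum_{j\ge0}2^{j(1-2q)}\le C\,d(f)^{2q}. \tag{8}
$$
These errors are summable over any orthonormal sequence $(f_k)$. Indeed, convexity of $u\mapsto u^{2q}$ and Bessel's inequality give
$$
\sum_kd(f_k)^{2q}\le\sum_nn^{-2q}\sum_k|\langle f_k,n^{-s}\rangle|^2\le\zeta(2q). \tag{9}
$$

**Sufficiency for $p\ge1$.** Split the integral in (1) over $E_f$ and its complement. Use Hölder's inequality on $E_f$, and (8) with $q=1$ on the complement. For every unit vector $f$, this gives
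$$
\|Bf\|^{2p}\le C\int m^p\,d\nu_f+C\,d(f)^{2p}.
$$
If $I_p(\varphi)<\infty$, then (7) and (9) show that $\sum_k\|Bf_k\|^{2p}<\infty$ for every orthonormal sequence. As before, $B\in S_{2p}$.

**Necessity for $p>1/2$.** Let $B\in S_{2p}$. By (8) with $q=p$, the $k$th integral in (5) is at most $C\lambda_k^p+C\,d(f_k)^{2p}$. So the sum in (5) converges, by (9). Together with (6), this gives $I_p(\varphi)<\infty$.

**Failure of necessity for $0<p\le1/2$.** Let $c=\frac12+\frac1p$ and
$$
\varphi(s)=c+\frac{1-2^{-s}}{1+2^{-s}}.
$$
Then $\varphi(\mathbb C_0)\subset\mathbb C_c$, so $\varphi\in\mathfrak G_0$ and $\|n^{-\varphi}\|\le\sup_{\mathbb C_0}|n^{-\varphi}|\le n^{-c}$. The norm of $C_\varphi$ on the closed span of $\{n^{-s}:n>N\}$ is therefore at most
$$\Big(\sum_{n>N}n^{-2c}\Big)^{1/2}=O(N^{-1/p}).$$
This also bounds the $(N+1)$st singular value of $C_\varphi$, so $C_\varphi\in S_{2p}$.

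On the other hand, let $u=w-c$ satisfy $\operatorname{Re}u>0$ and $u\ne1$. The equation $\varphi(s)=w$ reads $2^{-s}=(1-u)/(1+u)$. Its solutions lie on one vertical line and are spaced $2\pi/\log2$ apart. Hence
$$
M_\varphi(w)=\log\left|\frac{1+u}{1-u}\right|=\frac12\log\left(1+\frac{4\operatorname{Re}u}{|1-u|^2}\right).
$$
This is comparable to $t^{-2}$ when $1<\operatorname{Re}u<2$ and $|t|>1$. Since $2p\le1$, we get $I_p(\varphi)=\infty$. ∎

## References

[BK] F. Bayart and A. Kouroupis, *Schatten class composition operators on the Hardy space of Dirichlet series and a comparison-type principle*, Rev. Mat. Iberoam. (2024), doi:10.4171/RMI/1474. Numbering refers to arXiv:2306.05733.

[BEKM] H. Benazzouz, O. El-Fallah, K. Kellay and H. Mahzouli, *Contact points and Schatten composition operators*, arXiv:1402.5550.

[BP] O. F. Brevig and K.-M. Perfekt, *A mean counting function for Dirichlet series and compact composition operators*, Adv. Math. 385 (2021); arXiv:2005.05094.

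[GH] J. Gordon and H. Hedenmalm, *The composition operators on the space of Dirichlet series with square summable coefficients*, Michigan Math. J. 46 (1999), 313–329.

[HLS] H. Hedenmalm, P. Lindqvist and K. Seip, *A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$*, Duke Math. J. 86 (1997), 1–37.

[La] J. Laitila, *Weighted composition operators on BMOA*, Comput. Methods Funct. Theory 9 (2009), 27–46.

[LZ] D. H. Luecking and K. Zhu, *Composition operators belonging to the Schatten ideals*, Amer. J. Math. 114 (1992), 1127–1145.

[MV] H. L. Montgomery and R. C. Vaughan, *Hilbert's inequality*, J. London Math. Soc. (2) 8 (1974), 73–82.
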